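\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\title{On the weights of simple modules for cyclotomic $q$-Schur algebras\\
and\\
Kleshchev multipartitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\pf}{\noindent(Proof) }
\newcommand{\eop}{\hfill$\blacksquare$\medskip}

\begin{document}
\maketitle

\begin{abstract}
We determine all the weights of all the simple modules of a cyclotomic
$q$-Schur algebra, over any field and for any non-zero parameters.
Ariki's theorem, that $D^\la\ne0$ exactly when $\la$ is Kleshchev, is the
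case of one particular weight.
\end{abstract}

\section{Introduction}

The simple modules of the cyclotomic Hecke algebra of type $G(m,1,n)$ are
the non-zero quotients $D^\la$ of the Specht modules \cite{DJM}. Ariki
\cite{A} proved that $D^\la\ne0$ if and only if $\la$ is a Kleshchev
multipartition. Later work has varied the cellular structure or the
description of the labels. Bowman \cite{B} and Kerschl \cite{K} classified
the simple modules for the cellular bases attached to arbitrary charges, and
Jacon \cite{J} characterized Kleshchev multipartitions by residue sequences.

Ariki's theorem is also part of a larger problem. The module $D^\la$ is one
weight space of a simple module $L^\la$ of the cyclotomic $q$-Schur algebra,
and we may ask which of the other weight spaces are non-zero. Equivalently,
we ask which Young modules are summands of a given permutation module. This
amounts to classifying the simple modules of the Schur algebra attached to an
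arbitrary set of weights, a problem pointed out in \cite[\S4]{M1}. For $m=1$
and $q=1$ it is solved by Steinberg's tensor product theorem and Suprunenko's
theorem \cite{S}, which Premet \cite{P} extended to other root systems: a
simple module with restricted highest weight has the same weights as the Weyl
module. For $m>1$ the last statement is false, as Ariki's theorem shows.
Kodera and Wada \cite{KW} give the $q$-characters of the Weyl modules and the
Drinfeld polynomials of their simple quotients, and Song and Wang \cite{SW}
study decomposition matrices for the related web categories. We know of no
earlier description of the weights of $L^\la$ for $m>1$.

We solve this problem in Theorem \ref{main}. For restricted $\la$, the
weights are the lattice points of a polytope which is read off from one simple
operation $\partial$ on multipartitions. The polytope does not depend on the
characteristic. The other $\la$ are reduced to this case by an argument in the
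manner of Steinberg and Lusztig \cite{L}. We decide only whether a weight
space is zero, and do not compute its dimension. Canonical bases and
categorification are not used, so we also obtain a different proof of Ariki's
theorem.

Several tools come from earlier work. The generators are those of Du--Rui
\cite{DR} and Wada \cite{W}, and polynomial representations of higher level
Schur algebras appear in \cite{MS}. Our symbols are elements of a
Feigin--Odesskii shuffle algebra, and Lemma \ref{pbw} is a variant of the PBW
theorems in \cite{T}. The operation $\partial$ is built from the combinatorial
$R$-matrix \cite{NY}. It was suggested by the row swapping of Brown and
Goodwin \cite{BG} for finite $W$-algebras.

\section{Preliminaries}

Let $\Bbbk$ be a field, let $q,Q_1,\dots,Q_m\in\Bbbk^\times$, and let $e$ be
the multiplicative order of $q$, so that $1\le e\le\infty$. We normalize the
affine Hecke algebra by $(T_i-q)(T_i+1)=0$ and $T_iX_iT_i=qX_{i+1}$. Its
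quotient by $(X_1-Q_1)\cdots(X_1-Q_m)=0$ is denoted by ${\mathcal H}_n$.

Fix integers $N_k>n$. We consider multicompositions
$\mu=(\mu^{(1)},\dots,\mu^{(m)})$ of $n$ in which $\mu^{(k)}$ has $N_k$ parts,
zeros being allowed. We number the parts consecutively as
$\mu_1,\dots,\mu_N$ and call their positions {\bf slots}. Thus
$\mu\in{\mathbb Z}^N=\bigoplus{\mathbb Z}\epsilon_a$. Put
\[
x_\mu=\sum_{w\in{\mathfrak S}_\mu}T_w,\qquad
M^\mu=x_\mu\prod_{k=2}^m\ \prod_{j\le|\mu^{(1)}|+\cdots+|\mu^{(k-1)}|}
(X_j-Q_k)\cdot{\mathcal H}_n .
\]
The {\bf cyclotomic $q$-Schur algebra} is
$\cS={\rm End}_{{\mathcal H}_n}(\bigoplus_\mu M^\mu)$. Let $1_\mu$ be the
projection onto $M^\mu$. We recall the following facts from
\cite{DJM}\cite{M1}\cite{M2}.

The simple $\cS$-modules $L^\la$ are indexed by the multipartitions $\la$ of
$n$, and are self-dual with respect to the cellular anti-involution. We call
$\mu$ a {\bf weight} of $L^\la$ if $L^\la_\mu:=1_\mu L^\la\ne0$. Every weight
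is dominated by $\la$, and $L^\la_\la=\Bbbk v$ is one-dimensional. The
dimension of $L^\la_\mu$ is the multiplicity of the Young module $Y^\la$ in
$M^\mu$. It does not change if we permute the parts of a component of $\mu$ or
add zero parts, so we may enlarge the $N_k$ freely. Finally,
$L^\la_\omega\simeq D^\la$ for $\omega=(\emptyset,\dots,\emptyset,(1^n))$.

The node in row $r$ and column $c$ of $\la^{(k)}$ has {\bf residue}
$Q_kq^{c-r}$. The {\bf last residue} of that row is $Q_kq^{\la^{(k)}_r-r}$,
even if the row is empty. We say that $\la$ is {\bf restricted} if
$\la^{(k)}_r-\la^{(k)}_{r+1}<e$ for all $k$ and $r$.

\begin{defn}
\label{partial}
Let $\la$ be restricted. Start with the empty multiset $K$, and take
$k=m,m-1,\dots,1$ in turn. Choose $l$ with $\la^{(k)}_{l+1}=0$, insert
$Q_kq^{-l}$ into $K$, and treat the rows $l,l-1,\dots,1$ of $\la^{(k)}$ in
turn as follows.
\begin{quote}
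If the row has last residue $b$, let $j\ge0$ be minimal such that
$c=q^{-j}b$ lies in $K$. Delete the last $j$ nodes of the row, and replace one
copy of $c$ in $K$ by $qb$.
\end{quote}
The resulting multipartition is denoted by $\partial\la$.
\end{defn}

The choice of $l$ is immaterial. Fix a component and drop $k$ from the
notation. When row $r$ is treated, $K$ contains the entry $Qq^{\la_{r+1}-r}$
from the preceding step. Hence $j\le\la_r-\la_{r+1}<e$, and
$\kappa=\partial\la$ is a multipartition.

It is again restricted. Indeed, if $\kappa_r-\kappa_{r+1}\ge e$, then
$0<\kappa_r-\la_{r+1}<e$, so the entry $c$ used by row $r$ was already in $K$
when row $r+1$ was treated. But $c$ is the residue of the deleted node in row
$r+1$ and column $\kappa_r+1-e$, which is impossible.

\begin{defn}
For restricted $\la$ and integers $r_1,\dots,r_m\ge0$, put
$\kappa=\partial^{r_m}\la$ and
\[
\rho_\la(r_1,\dots,r_m)=|\la|-|\kappa|+
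\rho_{(\kappa^{(1)},\dots,\kappa^{(m-1)})}(r_1,\dots,r_{m-1}).
\]
The last term is formed with $Q_1,\dots,Q_{m-1}$, and is $0$ if $m=1$.
\end{defn}

If $e<\infty$, every multipartition is uniquely $\la=\la^0+e\nu$, where
$\la^0$ is restricted and $\nu$ is a multipartition. Let $k^+$ be the least
$k'>k$ with $Q_{k'}^e=Q_k^e$, or $m+1$ if there is none. Let $V_k$ be the
simple module of highest weight $\nu^{(k)}$ for the general linear group over
$\Bbbk$ whose coordinates are the slots of the components $k,\dots,k^+-1$.

The weights of $V_k$ are known. If ${\rm char}\,\Bbbk=0$, they are the
compositions whose decreasing rearrangement is dominated by $\nu^{(k)}$. If
${\rm char}\,\Bbbk=p$, write $\nu^{(k)}=\sum p^i\nu_i$ with $\nu_i$
$p$-restricted. Then they are the sums $\sum p^i\eta_i$, where the decreasing
rearrangement of $\eta_i$ is dominated by $\nu_i$ \cite{S}.

We can now state the result, which is proved in the last section.

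\begin{thm}
\label{main}
Let $\la$ be a multipartition and $\mu$ a multicomposition of $n$.
\begin{description}
\item[{\rm(1)}]
Suppose that $\la$ is restricted, and arrange each component of $\mu$ in
decreasing order. Then $L^\la_\mu\ne0$ if and only if
\[
\sum_{k=1}^m\bigl(\mu^{(k)}_1+\cdots+\mu^{(k)}_{r_k}\bigr)
\le\rho_\la(r_1,\dots,r_m)\qquad\mbox{for all }r_1,\dots,r_m\ge0 .
\]
\item[{\rm(2)}]
If $e<\infty$ and $\la=\la^0+e\nu$, then $L^\la_\mu\ne0$ if and only if
$\mu=\mu^0+e(\eta_1+\cdots+\eta_m)$ for a weight $\mu^0$ of $L^{\la^0}$ and
weights $\eta_k$ of $V_k$.
\end{description}
\end{thm}

For example, let $m=2$, $Q_1=Q_2$, $e\ge3$ and $\la=((2),(1))$. Then
$\partial\la=((2),\emptyset)$ and
$\partial^2\la=\partial^3\la=((1),\emptyset)$. Up to order, the weights of
$L^\la$ are $((2),(1))$, $((1,1),(1))$ and $((1),(1,1))$. The weights
$((1),(2))$ and $\omega$ of the Weyl module are missing.

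We shall use the basic facts on M-convex sets. For $S\subset\{1,\dots,N\}$ we
write $\mu(S)=\sum_{a\in S}\mu_a$.

\begin{thm}[{\cite[Chapter 4]{Mu}}]
\label{convex}
Let $\Omega\subset{\mathbb Z}^N$ be finite and non-empty. Suppose that for
$\mu,\mu'\in\Omega$ and any $a$ with $\mu_a>\mu'_a$, there is $b$ with
$\mu_b<\mu'_b$ and $\mu-\epsilon_a+\epsilon_b\in\Omega$. Put
$\rho(S)=\max_{\mu\in\Omega}\mu(S)$.
\begin{description}
\item[{\rm(1)}]
$\Omega$ consists of all $\mu\in{\mathbb Z}^N$ such that $\mu(S)\le\rho(S)$
for every $S$, with equality for $S=\{1,\dots,N\}$.
\item[{\rm(2)}]
For any chain of subsets, some $\mu\in\Omega$ has $\mu(S)=\rho(S)$ for every
$S$ in the chain. Hence a linear form $\sum\xi_a\mu_a$ is maximal exactly
where $\mu(S)=\rho(S)$ for all the sets $S=\{a\mid\xi_a\ge t\}$.
\end{description}
\end{thm}

\section{Polynomial representation}

Let $\cP_\mu$ be the ring of ${\mathfrak S}_\mu$-invariant Laurent polynomials
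in $X_1,\dots,X_n$. We view $g\in\cP_\mu$ as a function $g(A)$ of the ordered
set partitions $A=(A_1,\dots,A_N)$ of the variables with $|A_a|=\mu_a$. Put
\[
\zeta(x,y)=\frac{x-qy}{x-y}.
\]
Put $R_i(z)=z-Q_k$ if slot $i+1$ is the first slot of component $k$, and
$R_i(z)=1$ otherwise. When a set is substituted in $\zeta$ or $R_i$, we take
the product over its elements. For a symmetric Laurent polynomial $f$ in $r$
variables, define
\begin{align*}
(F_i^{(r)}[f]g)(A)&=\sum_{B\subset A_{i+1}}f(B)\,\zeta(B,A_{i+1}\setminus B)\,
g(\dots,A_i\cup B,A_{i+1}\setminus B,\dots),\\
(E_i^{(r)}[f]g)(A)&=\sum_{B\subset A_i}f(B)R_i(B)\,\zeta(A_i\setminus B,B)\,
g(\dots,A_i\setminus B,A_{i+1}\cup B,\dots),
\end{align*}
where $|B|=r$. Thus $F_i^{(r)}[f]$ moves $r$ units of weight from slot $i$ to
slot $i+1$, and $E_i^{(r)}[f]$ moves them back. We omit the superscript when
$r=1$. Without $[f]$, the notation stands for the span over all $f$.

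These formulas define matrices over $\Bbbk(X_1,\dots,X_n)$ whose rows and
columns are indexed by the set partitions. The ring
$\cZ=\bigoplus_\mu\cP_\mu$ gives diagonal matrices. Let $\cA=\cA_n$ be the
algebra generated by all these matrices. Let $\cA^-$ and $\cA^+$ be generated
by the $F_i^{(r)}$ and by the $E_i^{(r)}$ respectively.

\begin{lemma}
\label{onto}
There is a surjection $\cA\to\cS$ under which the anti-involution exchanges
$E_i^{(r)}[f]$ and $F_i^{(r)}[f]$. We have $L^\la=\cA^-v$, and $\cZ$ acts on
$v$ by substituting for $A_a$ the residues of the $a$th row of $\la$.
\end{lemma}

\pf The affine Hecke algebra acts faithfully on Laurent polynomials by
\[
T_ig=q\,s_ig+(q-1)X_{i+1}\frac{g-s_ig}{X_{i+1}-X_i}.
\]
Let $F_i^{(r)}[f]$ go from weight $\mu$ to weight $\mu'$. It is the action of
$(\sum T_w)f(B)$, where $B$ is the set of the last $r$ variables in slot $i$
of $\mu$, and $w$ runs over the minimal representatives of
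${\mathfrak S}_{\mu'}/({\mathfrak S}_\mu\cap{\mathfrak S}_{\mu'})$. In the
opposite direction, $E_i^{(r)}[f]$ is the action of $(\sum T_w)f(B)R_i(B)$,
with the representatives taken in ${\mathfrak S}_\mu$.

Left multiplication by these elements maps $M^\mu\to M^{\mu'}$ and
$M^{\mu'}\to M^\mu$ respectively, and the two maps are exchanged by the
anti-involution. The ring $\cP_\mu$ also acts on $M^\mu$ by left
multiplication. If an element $h$ kills $\cP_\mu$, then $hx_\mu=0$ by
faithfulness. Thus we have a homomorphism $\cA\to\cS$.

By \cite{DR}\cite{W}, $\cS=\cS^{\le0}\cS^{\ge0}$, where the two factors are
generated by the $1_\mu$ together with the $F_i^{(r)}[1]$ and the
$E_i^{(r)}[1]$ respectively. This gives surjectivity and $L^\la=\cA^-v$. The
last assertion is \cite[Proposition 3.7]{JM}. \eop

Rational functions of $z$ are expanded at $z=\infty$ or $z=0$ when they are
used as generating series. The coefficients of the series
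$P_a(z)^{\pm1}$, where $P_a(z)=\prod_{x\in A_a}(z-x)$, generate $\cZ$ together
with the $1_\mu$. We have
\begin{equation}
\label{cartan}
P_a(z)F_i[f]=F_i\bigl[f(x)(z-x)^{\delta_{a,i+1}-\delta_{a,i}}\bigr]P_a(z),
\end{equation}
and the same with the opposite exponent for $E_i$. Similar formulas hold for
$r>1$, so $\cZ$ can be moved past any generator. Put
\[
\Psi_i(z)=R_i(z)\,\zeta(A_i,z)\,\zeta(z,A_{i+1}).
\]
If $q\ne1$, let $\oint\phi$ be $(q-1)^{-1}$ times the constant term of the
expansion of $\phi$ at $\infty$ minus its expansion at $0$.

\begin{lemma}
\label{relations}
We have $\cA=\cA^-\cA^+\cZ$. If $q\ne1$, then
\begin{equation}
\label{comm}
\bigl[E_i[f],F_j[g]\bigr]=\delta_{ij}\oint fg\,\Psi_i .
\end{equation}
\end{lemma}

\pf For $i\ne j$, the definitions show that $E_i^{(r)}[f]$ and
$F_j^{(s)}[g]$ commute. Let $i=j$. For $B\subset A_i$ and $C\subset A_{i+1}$,
put $A'=A_i\setminus B$ and $A''=A_{i+1}\setminus C$. Consider the entry in
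row $A$ and in the column obtained by moving $B$ to slot $i+1$ and $C$ to slot
$i$. For $E_i^{(r)}[f]F_i^{(s)}[g]$ and for $F_i^{(s)}[g]E_i^{(r)}[f]$, this
entry is $\theta=R_i(B)\zeta(A',B)\zeta(C,A'')\zeta(C,B)$ times, respectively,
\begin{align*}
&\sum_{D\subset A'}f(B\cup D)g(C\cup D)R_i(D)\,
\zeta(A'\setminus D,D)\,\zeta(D,A''),\\
&\sum_{D\subset A''}f(B\cup D)g(C\cup D)R_i(D)\,
\zeta(A',D)\,\zeta(D,A''\setminus D).
\end{align*}
Here $|D|=r-|B|=s-|C|$. Both sums equal $f(B)g(C)$ when $D=\emptyset$. When
$r=s=|D|=1$, their difference is $(q-1)^{-1}$ times the sum of the residues of
$fg\Psi_i\,dz/z$ outside $0$ and $\infty$. This proves (\ref{comm}).

It remains to show that
$E_i^{(r)}F_i^{(s)}\subset\sum_{t\ge0}F_i^{(s-t)}E_i^{(r-t)}\cZ$. Let $O$ be
the difference of an element of the left side and an element of the right
side, and take a non-zero entry $\theta p$ of $O$ with $|B|$ maximal. In the
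two sums above, the poles inside $A'$ and inside $A''$ cancel in pairs. So $p$
has at most simple poles along $x=y$ with $x\in A'$ and $y\in A''$.

Now $O$ preserves Laurent polynomials, and distinct substitutions are linearly
independent. Hence such a pole would have to be cancelled by the entry for
$(B\cup x,C\cup y)$, which is zero. So $p$ is a Laurent polynomial, symmetric
in each of $B,C,A',A''$ and in the other slots. It is therefore a sum of terms
$f'(B)g'(C)z'$ with $z'\in\cZ$ evaluated at the column. We subtract the
corresponding elements $F_i^{(|C|)}[g']E_i^{(|B|)}[f']z'$ and use induction on
$|B|$. \eop

In the rest of this section we assume that $q\ne1$. Let $\cU^-$ and $\cU^+$ be
generated by the $F_i$ and by the $E_i$, and let $\cU$ be generated by
$\cU^\pm$ and $\cZ$. Let $\cU_h$ be the span of the products of at most $h$
operators $E_i[f]$, $F_i[f]$ with an element of $\cZ$. By (\ref{cartan}) and
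(\ref{comm}), we may move the $E$'s past the $F$'s in either direction modulo
$\cU_{h-2}$. We shall use the following standard consequence.

\begin{description}
\item[(HW)]
{\it Suppose that a simple graded module has a one-dimensional highest weight
space $\Bbbk v$. Then the linear relations among the vectors $Gv$
$(G\in\cU^-)$, and hence the weights relative to the highest one, depend only
on the eigenvalues of the $\Psi_i$ on $v$.}
\end{description}

\noindent
Indeed, for homogeneous $G$ we have $Gv=0$ if and only if $G'Gv=0$ for all
$G'\in\cU^+$ of opposite degree, and these scalars are computed from
(\ref{cartan}) and (\ref{comm}) alone. The statement therefore applies to any
operators satisfying the same relations.

A {\bf word} is a product of operators $F_i^{(r)}[f]$. We give the variables
of such a factor the colour $i$, and let $p$ be the product of the polynomials
$f$. By linearity we allow any $p$ which is symmetric in the variables of each
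factor. For each pair $x,y$ of variables from different factors, multiply $p$
by
\begin{itemize}
\item $\zeta(x,y)$, if they have the same colour and $x$ stands to the left of
$y$;
\item $x-y$ or $x-qy$, if their colours are $i$ and $i+1$ and $x$ stands to
the left or to the right of $y$ respectively.
\end{itemize}
Then sum over all distributions of the variables of each colour among the
factors. We call the result the {\bf symbol} of the word.

\begin{lemma}
\label{symbol}
Words of the same degree satisfy every linear relation that their symbols
satisfy.
\end{lemma}

\pf Put $U_i=A_{i+1}\cup\cdots\cup A_N$. In the definition of $F_i^{(r)}$, the
set $U_i$ is replaced by $U_i\setminus B$, and the other $U_j$ are unchanged.
We have
\[
\zeta(B,A_{i+1}\setminus B)=\zeta(B,U_i\setminus B)\,\zeta(B,U_{i+1})^{-1}.
\]
The right side vanishes if $B$ meets $U_{i+1}$, since $\zeta(x,x)^{-1}=0$. So
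we may sum over all $B\subset U_i$. Multiplying out, the entry of a word which
removes $C_i$ from $U_i$ for every $i$ is its symbol at $(C_i)_i$ times
\[
\prod_i\zeta(C_i,U_i\setminus C_i)\,
\zeta(C_i,U_{i+1}\setminus C_{i+1})^{-1}
\prod_{x\in C_i,\,y\in C_{i+1}}(x-qy)^{-1}.
\]
This factor does not depend on the word. \eop

Reversing the slots and inverting the variables turns the $E$'s into the
$F$'s, except that $p$ is multiplied by the symmetric factor $\prod R_i$.
Hence each relation obtained from symbols has a {\bf mirror image} for the
$E$'s.

For $a<c$, let $\cR_{ac}$ be the span of the words in which each of
$F_a,\dots,F_{c-1}$ occurs once and nothing else occurs. It moves one unit of
weight from slot $a$ to slot $c$. Since $(x-y)-(x-qy)$ is a unit, every
Laurent polynomial is the symbol of an element of $\cR_{ac}$. Put
$\cR_a=\sum_c\cR_{ac}$.

\begin{lemma}
\label{pbw}
We have $\cU^-=\sum\cR_1^{k_1}\cdots\cR_{N-1}^{k_{N-1}}$. A homogeneous
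element of $\cU^-$ which decreases $\mu_a$ lies in $\cU^-\cR_a$.
\end{lemma}

\pf We claim that, for $a<i<c$,
\[
\cR_{ac}F_i+\cR_{a,i+1}\cR_{ic}=F_i\cR_{ac}+\cR_{ic}\cR_{a,i+1}.
\]
Let $x$ and $x'$ be the left and the right variable of colour $i$. Let $u$ and
$w$ be the variables of colours $i-1$ and $i+1$. The symbols of the four
spaces are the symmetrizations in $x,x'$ of $\zeta(x,x')$ times arbitrary
multiples of
\[
(u-x')(x'-qw),\quad(u-x')(x-w),\quad(u-qx)(x-w),\quad(u-qx)(x'-qw).
\]
The factors containing $w$ are omitted if $c=i+1$.

Put $d=x'-qx$. The ideal generated by the first two polynomials contains
$(u-x')d$, and the ideal generated by the last two contains $(u-qx)d$.
Symmetric multiples of $\zeta(x,x')d$ symmetrize to zero. Moreover, every
Laurent polynomial has the form $s+(u-x')s'$, and also the form $s+(u-qx)s'$,
with $s,s'$ symmetric in $x,x'$. Hence we may add $d$ to both ideals without
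changing the symbols. Modulo $d$ the four polynomials are proportional, and
the claim follows.

If $i>c$, then $F_i$ commutes with $\cR_{ac}$. If $i=c$, both products lie in
$\cR_{a,c+1}$. Thus $\cR_a\cU^-_{>a}=\cU^-_{>a}\cR_a$, where $\cU^-_{>a}$ is
generated by the $F_i$ with $i>a$. This gives
$\cU^-_{>a-1}=\sum_k\cR_a^k\,\cU^-_{>a}$, and hence the first assertion. A
term which decreases $\mu_a$ has $k_a>0$, so it lies in
$\cU^-\cR_a\cU^-_{>a}=\cU^-\cR_a$. \eop

\begin{lemma}
\label{curtis}
If $\la$ is restricted, then $L^\la$ is a simple $\cU$-module, and only the
multiples of $v$ are killed by all the $E_i$.
\end{lemma}

\pf For $|B|=r$, Lagrange interpolation gives
\begin{equation}
\label{lagrange}
\prod_{b\in B}(y-qb)-\prod_{b\in B}(y-b)=
(1-q)\sum_{x\in B}x\,\zeta(x,B\setminus x)\prod_{b\ne x}(y-b).
\end{equation}
The symbols of $F_iF_i^{(r-1)}$ form the ideal generated by the sums
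$\sum_xx^t\zeta(x,B\setminus x)$, $t\in{\mathbb Z}$. By (\ref{lagrange}), this
ideal contains the coefficients of the left side. Conversely, if we divide
(\ref{lagrange}) by $\prod(y-b)$ and take residues, we see that these
coefficients generate it.

The coefficients are $\pm(q^t-1)$ times the $t$th elementary symmetric
polynomial, for $1\le t\le r$. So the ideal is unchanged when $q$ is replaced
by $q^{-1}$, and it is the unit ideal when $r<e$. Hence
$F_i^{(r-1)}F_i=F_iF_i^{(r-1)}$, and this space is $F_i^{(r)}$ if $r<e$.

By Lemma \ref{symbol}, the identity (\ref{lagrange}) and the same identity
with $qy$ in place of $y$ also give
\begin{align*}
F_i^{(r)}F_{i-1}&\subset F_{i-1}F_i^{(r)}+\cR_{i-1,i+1}F_i^{(r-1)},\\
F_i^{(r)}F_{i+1}&\subset F_{i+1}F_i^{(r)}+\cR_{i,i+2}F_i^{(r-1)}.
\end{align*}
Therefore $J=\sum_jF_jL^\la$ is stable under $\cA^-$.

If $0<r<e$, then $F_i^{(r)}v\subset J$. If $r\ge e$, then $F_i^{(r)}v=0$.
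Indeed, when slots $i$ and $i+1$ lie in the same component, the new weight
with these two slots exchanged is not dominated by $\la$; otherwise $\la_i=0$.
Thus $L^\la=\Bbbk v+J$, and so $L^\la=\cU^-v$. By self-duality, a vector
killed by all the $E_i$ is a multiple of $v$. Every non-zero $\cU$-submodule
contains such a vector. \eop

\begin{lemma}
\label{rankone}
Let $E[f]$, $F[f]$ and $\Psi$ satisfy the relations for two slots. Consider a
simple module whose highest weight space is $\Bbbk v$, with
$\Psi v=R(z)\zeta(B,z)v$. Here $B$ is a multiset of $j<e$ elements of
$\Bbbk^\times$, and $R$ is a Laurent polynomial with no zero in $B$. Then
$F^{j+1}v=0$ and $\dim F^jv=1$. Multiplying $p$ by a symmetric Laurent
polynomial $s$ multiplies $F^j[p]v$ by $s(B)$.
\end{lemma}

\pf Take the polynomial representation with two slots, $j$ variables and
$R_1=R$, and specialize the symmetric Laurent polynomials at $B$. Its highest
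vector $1$ has the given eigenvalue, and $F^{j+1}1=0$. We have
$E^j[p']F^j[p]1=R(B)\sigma'(B)\sigma(B)$, where $\sigma$ and $\sigma'$ are the
symmetrizations of $p$ and $p'$ times the appropriate products of $\zeta$'s.
For $p=p'=1$, both equal $\prod_{t\le j}(1+q+\cdots+q^{t-1})\ne0$. The
argument for (HW) now gives the result. \eop

\section{The proof of the theorem}

We begin with part (1). If $q=1$, only the empty multipartition is restricted.
So let $q\ne1$, let $\la$ be restricted, and put $L=L^\la$.

\begin{lemma}
\label{exchange}
The set of weights of $L$ satisfies the hypothesis of Theorem \ref{convex}.
\end{lemma}

\pf Let $\mu,\mu'$ be weights with $\mu_a>\mu'_a$. By Lemma \ref{curtis},
there is a least $h$ with $1_{\mu'}\cU_hL_\mu\ne0$. We use induction on $h$.
Some product $GG'$ of total length $h$, with homogeneous $G\in\cU^-$ and
$G'\in\cU^+$, maps $L_\mu$ non-trivially to $L_{\mu'}$. So does $G'G$, by the
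minimality of $h$. One of $G,G'$ decreases $\mu_a$, and we put it on the
right. By Lemma \ref{pbw} or its mirror image, there is $c\ne a$ such that
\[
1_{\mu'}\cU_{h-1}L_{\mu''}\ne0,\qquad\mu''=\mu-\epsilon_a+\epsilon_c .
\]
If $\mu_c<\mu'_c$, we take $b=c$. Otherwise $\mu''_c>\mu'_c$, and induction
gives $b$ such that $\mu''_b<\mu'_b$ and
$\mu''-\epsilon_c+\epsilon_b=\mu-\epsilon_a+\epsilon_b$ is a weight. Since
$\mu''_a\ge\mu'_a$, we have $b\ne a,c$. Hence $\mu_b<\mu'_b$. \eop

It remains to compute the function $\rho(S)$ of Theorem \ref{convex}. For a
real linear form $\xi$, let $L_\xi$ be the sum of the weight spaces on which
$\xi$ is maximal.

\begin{lemma}
\label{face}
$L_\xi$ is simple over the algebra generated by $\cZ$ and the homogeneous
elements of $\cU^-$ and $\cU^+$ which do not change $\xi$.
\end{lemma}

\pf It is simple over the span of all the elements $GG'z$ which do not change
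$\xi$, where $G\in\cU^-$, $G'\in\cU^+$ and $z\in\cZ$. If $G'$ changes $\xi$,
then one of $G,G'$ increases $\xi$ and kills $L_\xi$. So $GG'$ acts as an
element of smaller length, and we use induction. \eop

\begin{lemma}
\label{derivative}
Assume that $N_m>n+1$. The largest value of $\mu_N$ on the weights of $L$ is
$|\la|-|\partial\la|$. If we delete slot $N$ from the weights which attain it,
we obtain the weights of $L^{\partial\la}$.
\end{lemma}

\pf Put $\kappa=\partial\la$. We write $[\la_s]$ and $[\kappa_s]$ for the
multisets of residues of the rows in slot $s$. For $0\le a<N$, let $\gamma_a$
be the lexicographically largest weight when the slots are ordered as
\[
1,\dots,a,\ N,\ a+1,\dots,N-1 .
\]
We prove the following statement by descending induction on $a$.
\begin{quote}
$L_{\gamma_a}$ is one-dimensional. On it, $\cZ$ acts by $A_s=[\la_s]$ for
$s\le a$ and $A_s=[\kappa_s]$ for $a<s<N$, while $A_N$ consists of the
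residues of the nodes deleted from the rows $s>a$.
\end{quote}
For $a=N-1$, this is Lemma \ref{onto}. Assume it for some $a\ge1$. Choose
\[
\xi_1>\cdots>\xi_a=\xi_N>\xi_{a+1}>\cdots>\xi_{N-1}
\]
with no other linear relation over ${\mathbb Q}$. By Theorem \ref{convex}(2),
the weights of $L_\xi$ lie on a segment in the direction
$\epsilon_N-\epsilon_a$, from $\gamma_a$ to $\gamma_{a-1}$. For $c<N$ put
\begin{gather*}
F_{[c]}[g]=F_{N-1}[1]\cdots F_{c+1}[1]F_c[g],\qquad
E_{[c]}[f]=E_c[f]E_{c+1}[1]\cdots E_{N-1}[1],\\
\Psi_{[c]}=\Psi_c\cdots\Psi_{N-1}.
\end{gather*}

\smallskip\noindent
{\it Step 1. $L_\xi$ is simple over $\cZ$, $E_{[a]}$ and $F_{[a]}$.}

Consider an element of $\cU^-$ whose degree is a multiple of
$\epsilon_N-\epsilon_a$. Expand it by Lemma \ref{pbw} into products of spaces
$\cR_{bc}$ with $b\ge a$. If a factor with $b>a$ occurs, the rightmost factor
has the largest $b$. It has $c=N$, since otherwise slot $c$ would gain weight
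and lose none. So it increases $\xi$ and kills $L_\xi$. Only powers of
$\cR_{aN}$ remain.

Let $x_a,\dots,x_{N-1}$ be the variables of $\cR_{aN}$. Symbols divisible by
$x_{c-1}-x_c$ come from $\cR_{ac}\cR_{cN}$, which kills $L_\xi$. Thus the
action of $\cR_{aN}$ on $L_\xi$ depends only on the restriction of the symbol
to $x_a=\cdots=x_{N-1}$, and the $F_{[a]}[g]$ give all such restrictions. The
mirror image holds for $\cU^+$, so Lemma \ref{face} proves the assertion.

Since all the variables may be set equal, we also see that $F_{[a]}$ and
$E_{[a]}$ satisfy (\ref{cartan}) on $L_\xi$ as if slots $a$ and $N$ were
adjacent, and that they commute with $P_s(z)$ for $s\ne a,N$.

\smallskip\noindent
{\it Step 2. On $L_\xi$ we have $[E_{[a]}[f],F_{[a]}[g]]=\oint fg\Psi_{[a]}$.}

Let $L(c)$ be the sum of the weight spaces on which
$\mu_{N-1},\dots,\mu_{c+1}$ are successively minimal. Then
$L_\xi\subset L(a)$. We prove the formula for $E_{[c]},F_{[c]}$ on $L(c)$ by
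descending induction on $c$. The case $c=N-1$ is (\ref{comm}). Put
$E=E_{c-1}[f]$, $F=F_{c-1}[g]$, $E'=E_{[c]}[1]$ and $F'=F_{[c]}[1]$. These
preserve $L(c)$, and
\[
[EE',F'F]=E[E',F']F+F'[E,F]E' .
\]
Both $E_{c-1}$ and $F_{[c]}$ kill $L(c-1)$. We substitute the two known
commutators, move the $\Psi$'s to the right by (\ref{cartan}), and use the
commutators once more. On $L(c-1)$ the result is
\[
\Bigl(\oint_y\oint_x-\oint_x\oint_y\Bigr)\,\zeta(x,y)\,\phi(x)\,\Psi_{[c]}(y),
\qquad\phi=fg\Psi_{c-1},
\]
where $\zeta$ is expanded in the variable of the outer integral. The expansion
of $\zeta(x,y)$ at $y=\infty$ minus its expansion at $y=0$ is
$(q-1)\sum_{t\in{\mathbb Z}}(x/y)^t$. So the terms in which $\phi$ and
$\Psi_{[c]}$ are expanded at different points cancel, and the others give
$\oint\phi\Psi_{[c]}=\oint fg\Psi_{[c-1]}$.

\smallskip\noindent
{\it Step 3. We compute the segment.}

By the induction hypothesis, $\Psi_{[a]}$ acts on $L_{\gamma_a}$ by
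$\zeta([\la_a],z)\,C_a(z)$, where
\[
C_a(z)=\prod_{a<s<N}R_{s-1}(z)\,\zeta(z,[\la_s])\,\zeta([\kappa_s],z).
\]
Suppose that slot $s$ is row $r$ of component $k$. Put $o_s=Q_kq^{-r}$, and
let $b_s$ and $c_s$ be the last residues of this row in $\la$ and in $\kappa$.
We write $\doteq$ for equality up to a non-zero scalar. The products
telescope:
\[
\zeta(z,[\la_s])=\frac{z-qb_s}{z-qo_s},\qquad
\zeta([\la_s],z)\doteq\frac{z-o_s}{z-b_s},\qquad
\zeta([\kappa_s],z)\doteq\frac{z-o_s}{z-c_s}.
\]
Run Definition \ref{partial} on the slots $N-1,\dots,1$. Let $K_s(z)$ be the
monic polynomial whose roots form $K$ just before row $s$ is treated. Then
$C_s\doteq K_s(z)/(z-o_s)$ by descending induction on $s$. Indeed, treating
row $s$ multiplies $K_s$ by $(z-qb_s)/(z-c_s)$. Further, either
$qo_s=o_{s-1}$, or $qo_s$ is the root of $R_{s-1}$ and $o_{s-1}$ is inserted
into $K$. Therefore the eigenvalue of $\Psi_{[a]}$ is, up to a scalar,
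\[
\frac{K_a(z)}{z-b_a}\doteq\frac{K_a(z)}{z-c_a}\,\zeta(B,z),
\]
where $B$ consists of the residues of the nodes deleted from row $a$. We have
$|B|<e$, and the polynomial $K_a(z)/(z-c_a)$ has no zero in $B$ by the
minimality of $j$ in Definition \ref{partial}. By Steps 1 and 2 we may apply
Lemma \ref{rankone}. It shows that $L_{\gamma_{a-1}}$ is one-dimensional, and
that its character of $\cZ$ is obtained by moving $B$ from slot $a$ to slot
$N$. This completes the induction.

\smallskip
Finally, take $\xi(\mu)=\mu_N$. By Lemma \ref{face}, $L_\xi$ is simple over
$\cZ$ and the $E_i,F_i$ with $i<N-1$. Its highest weight is $\gamma_0$, where
these $\Psi_i$ have the same eigenvalues as on the highest vector of
$L^\kappa$. Since $\kappa$ is restricted, Lemma \ref{curtis} and (HW) give the
result. \eop

\noindent
(Proof of Theorem \ref{main}(1))
Let $S$ have $r_k$ slots in component $k$. Then $\rho(S)$ is the maximum, over
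all weights, of the sum of the $r_k$ largest parts of $\mu^{(k)}$ for
$k=1,\dots,m$. It depends only on $r=(r_1,\dots,r_m)$, and not on the $N_k$.
We denote it by $\rho^*_\la(r)$.

If $r_m>0$, we may assume that $N\in S$. Theorem \ref{convex}(2) for the chain
$\{N\}\subset S$, together with Lemma \ref{derivative}, gives
\[
\rho^*_\la(r)=|\la|-|\partial\la|+
\rho^*_{\partial\la}(r_1,\dots,r_{m-1},r_m-1).
\]

If $r_m=0$ and $m>1$, choose $\xi$ to be constant on the first $m-1$
components and strictly decreasing afterwards. Then $L_\xi$ consists of the
weight spaces with $\mu^{(m)}=\la^{(m)}$, and the maximum of $\mu(S)$ is
attained there by Theorem \ref{convex}(2). By Lemma \ref{face} and (HW), its
weights in the first $m-1$ components are those of
$L^{(\la^{(1)},\dots,\la^{(m-1)})}$.

Thus $\rho^*_\la$ satisfies the recursion which defines $\rho_\la$. Lemma
\ref{exchange} and Theorem \ref{convex}(1) complete the proof. \eop

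\noindent
(Proof of Theorem \ref{main}(2))
Here $q=1$ is allowed. Put $j=|\nu|$. In the matrices of $\cA_n$, we
substitute for the last $ej$ variables the $j$ {\bf cycles}
$\{t_s,qt_s,\dots,q^{e-1}t_s\}$, where the $t_s$ are indeterminates. If two
complementary sets $B,B'$ in a slot split a cycle, then $\zeta(B,B')=0$. If
$x$ lies outside a cycle $C$, then $\zeta(x,C)=\zeta(C,x)=1$. So the
submatrices indexed by the set partitions which split no cycle define a
homomorphism
\[
\cA_n\longrightarrow\cA_{n-ej}\otimes
{\rm End}\bigl((\Bbbk^N)^{\otimes j}\bigr)[t_1^{\pm1},\dots,t_j^{\pm1}].
\]
For each $k$, we set $|\nu^{(k)}|$ of the $t_s$ equal to $Q_k$, and denote the
resulting cycle by $C_k$. Then $F_i^{(r)}[f]$ is sent to
\[
\sum_{l_1,\dots,l_m}F_i^{(r-e\sum l_k)}
\bigl[f(\,\cdot\,,l_1C_1,\dots,l_mC_m)\bigr]\otimes
{\sf f}_i^{(l_1)}\otimes\cdots\otimes{\sf f}_i^{(l_m)}.
\]
Here $l_kC_k$ means $l_k$ copies of $C_k$, and ${\sf f}_i^{(l)}$ is the
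divided power of the Chevalley generator of $\mathfrak{gl}_N$. The image of
$E_i^{(r)}[f]$ is similar, with the extra factor $\prod_kR_i(C_k)^{l_k}$.

Now $R_i(C_k)=0$ exactly when slot $i+1$ begins a component $k'$ with
$Q_{k'}^e=Q_k^e$. In each tensor factor belonging to $k$, we may therefore
pass to the subquotient of $\Bbbk^N$ spanned by the slots of the components
$k,\dots,k^+-1$. Its $|\nu^{(k)}|$th tensor power has $V_k$ as a subquotient.
Hence
\[
M=L^{\la^0}\otimes V_1\otimes\cdots\otimes V_m
\]
is an $\cA_n$-module, and its weights are those in the statement.

We show that $M$ is simple. Let $M'$ be a non-zero submodule, let $v$ be the
highest vector of $L^{\la^0}$, and put $U=\{u\mid v\otimes u\in M'\}$. If
$e>1$, then $E_i$ and $F_i$ act on the first factor alone, so Lemma
\ref{curtis} gives $U\ne0$ and $L^{\la^0}\otimes U\subset M'$. This is trivial
if $e=1$.

Suppose that slots $i$ and $i+1$ belong to $V_k$. Choose a polynomial $\phi$
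which is $1$ on $C_k$ and $0$ on every $C_{k'}\ne C_k$, and put
$f=\prod\phi(x)$. Then $E_i^{(el)}[f](v\otimes u)$ is a non-zero multiple of
$v\otimes{\sf e}_i^{(l)}u$, where ${\sf e}_i^{(l)}$ acts on $V_k$. Similarly,
$F_i^{(el)}[f](v\otimes u)$ is $v\otimes{\sf f}_i^{(l)}u$ plus terms in
$L^{\la^0}\otimes{\sf f}_i^{(l')}u$ with $l'<l$. By induction on $l$, the
space $U$ is stable under all the divided powers on each $V_k$. So it contains
the product of the highest vectors, and hence is the whole tensor product.
Thus $M'=M$.

The simple modules $M$ and $L^\la$ have highest vectors with the same
character of $\cZ$. Since $\cA=\cA^-\cA^+\cZ$, they are isomorphic. \eop

We finish by taking $\mu=\omega$. For a residue $i$, list the addable and
removable $i$-nodes as letters ${\sf A}$ and ${\sf R}$, from the top of
$\la^{(1)}$ to the bottom of $\la^{(m)}$, and cancel pairs ${\sf RA}$
repeatedly. The leftmost remaining ${\sf R}$ is the {\bf good} $i$-node. A
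multipartition is {\bf Kleshchev} if it can be reduced to $\emptyset$ by
removing good nodes. The equivalence of (1) and (3) below is the theorem of
\cite{A}.

\begin{thm}
Let $q\ne1$. The following are equivalent for a multipartition $\la$ of $n$.
\begin{description}
\item[{\rm(1)}] $D^\la\ne0$.
\item[{\rm(2)}] $\la$ is restricted and $\partial^n\la=\emptyset$.
\item[{\rm(3)}] $\la$ is Kleshchev.
\end{description}
\end{thm}

\pf By Theorem \ref{main}, $\omega$ is a weight of $L^\la$ if and only if
$\la$ is restricted and $n-|\partial^r\la|\ge\min(r,n)$ for all $r$. The sizes
$|\partial^r\la|$ decrease strictly until a fixed point is reached. So (1) and
(2) are equivalent.

Let $d$ be the difference of two consecutive rows. If $d>0$ and $e\mid d$, the
end of the upper row is cancelled by the addable node of the lower row. If
$e\mid d+1$, the end of the lower row is not good, since an ${\sf R}$ stands
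immediately before it. So removing a good node does not change
$\lfloor d/e\rfloor$, and we may assume that $\la$ is restricted.

Fix $i$. To a multiset $K$ we attach the word ${\sf A}^s{\sf R}^t$, where $s$
and $t$ are the multiplicities of $i$ and $qi$ in $K$. Changing an ${\sf R}$
to an ${\sf A}$ means replacing an entry $qi$ by $i$. We encode a row with
last residue $b$ by $\{qb\}$, and in Definition \ref{partial} we choose each
$l$ so that $Q_kq^{-l}\ne qi$. Up to adjacent pairs ${\sf RA}$, the rows
$1,\dots,l+1$ of the components then give the $i$-word of $\la$.

Inserting $Q_kq^{-l}$ into $K$ does not change the total word. Treating a row
replaces the adjacent pair $(\{qb\},K)$ by $(K',\{c\})$, where $K'$ is the new
multiset. This map is the combinatorial $R$-matrix \cite{NY}. It preserves the
reduced word and commutes with changing its leftmost ${\sf R}$ to ${\sf A}$,
as one also checks directly according as $qb$ and $c$ are $i$, $qi$ or
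neither. At the end we have the word of the final $K$, followed by the
$qi$-word of $\partial\la$.

A restricted multipartition is determined by its last residues. Hence removing
the good $i$-node of $\la$ either leaves $\partial\la$ unchanged or removes
its good $qi$-node. Moreover, $\partial\la=\la$ means that every letter
${\sf R}$ finds an unused ${\sf A}$ of the same residue below it, that is,
that $\la$ has no good node.

Now remove good nodes from $\la$ until we reach a multipartition $\la^*$ with
no good node. Then $\partial^n\la$ is reduced to $\partial^n\la^*=\la^*$ by
removing good nodes. Since $\partial^n\la$ is fixed by $\partial$, it has no
good node, and so $\partial^n\la=\la^*$. Therefore (2) and (3) are equivalent.
\eop

\begin{thebibliography}{DJM}

\bibitem[A]{A}
S.~Ariki, On the classification of simple modules for cyclotomic Hecke
algebras of type $G(m,1,n)$ and Kleshchev multipartitions, Osaka J. Math.
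{\bf 38} (2001), 827--837.

\bibitem[B]{B}
C.~Bowman, The many graded cellular bases of Hecke algebras, arXiv:1702.06579.

\bibitem[BG]{BG}
J.~Brown and S.~M.~Goodwin, On changing highest weight theories for finite
$W$-algebras, J. Algebraic Combin. {\bf 38} (2013).

\bibitem[DJM]{DJM}
R.~Dipper, G.~James and A.~Mathas, Cyclotomic $q$-Schur algebras, Math. Z.
{\bf 229} (1998), 385--416.

\bibitem[DR]{DR}
J.~Du and H.~Rui, Borel type subalgebras of the $q$-Schur$^m$ algebra,
J. Algebra {\bf 213} (1999), 567--595.

\bibitem[J]{J}
N.~Jacon, Kleshchev multipartitions and extended Young diagrams, Adv. Math.
{\bf 339} (2018), arXiv:1706.07595.

\bibitem[JM]{JM}
G.~James and A.~Mathas, The Jantzen sum formula for cyclotomic $q$-Schur
algebras, Trans. Amer. Math. Soc. {\bf 352} (2000), 5381--5404.

\bibitem[K]{K}
A.~F.~Kerschl, On simple modules of cyclotomic quiver Hecke algebras of type
A, arXiv:1911.05375.

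\bibitem[KW]{KW}
R.~Kodera and K.~Wada, Some finite dimensional representations of shifted
quantum affine algebras of type A, arXiv:2609.11337.

\bibitem[L]{L}
G.~Lusztig, Modular representations and quantum groups, Contemp. Math.
{\bf 82} (1989), 59--77.

\bibitem[MS]{MS}
R.~Maksimau and C.~Stroppel, Higher level affine Schur and Hecke algebras,
J. Pure Appl. Algebra {\bf 225} (2021).

\bibitem[M1]{M1}
A.~Mathas, The representation theory of the Ariki--Koike and cyclotomic
$q$-Schur algebras, Adv. Stud. Pure Math. {\bf 40} (2004), 261--320.

\bibitem[M2]{M2}
A.~Mathas, Tilting modules for cyclotomic Schur algebras, J. reine angew.
Math. {\bf 562} (2003), 137--169.

\bibitem[Mu]{Mu}
K.~Murota, Discrete Convex Analysis, SIAM, 2003.

\bibitem[NY]{NY}
A.~Nakayashiki and Y.~Yamada, Kostka polynomials and energy functions in
solvable lattice models, Selecta Math. {\bf 3} (1997), 547--599.

\bibitem[P]{P}
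A.~Premet, Weights of infinitesimally irreducible representations of Chevalley
groups over a field of prime characteristic, Math. USSR Sb. {\bf 61} (1988),
167--183.

\bibitem[SW]{SW}
L.~Song and W.~Wang, Decomposition matrices of cyclotomic $q$-web categories,
arXiv:2608.07394.

\bibitem[S]{S}
I.~D.~Suprunenko, The invariance of the set of weights of irreducible
representations of algebraic groups and Lie algebras of type $A_l$ with
restricted weights under reduction modulo $p$, Vestsi Akad. Navuk BSSR Ser.
Fiz.-Mat. Navuk (1983), no.~2, 18--22.

\bibitem[T]{T}
A.~Tsymbaliuk, PBWD bases and shuffle algebra realizations for
$U_v(L\mathfrak{sl}_n)$, $U_{v_1,v_2}(L\mathfrak{sl}_n)$,
$U_v(L\mathfrak{sl}(m|n))$ and their integral forms, Selecta Math. {\bf 27}
(2021).

\bibitem[W]{W}
K.~Wada, Presenting cyclotomic $q$-Schur algebras, Nagoya Math. J. {\bf 201}
(2011), 45--116.

\end{thebibliography}
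\end{document}
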